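\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\def\C{\mathbb{C}} \def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}}
\def\R{\mathbb{R}} \def\K{\mathbb{K}}
\def\Fock{\mathsf{Fock}} \def\DT{\mathsf{DT}} \def\GW{\mathsf{GW}}
\def\B{\mathbf{B}} \def\M{\mathbf{M}} \def\T{\mathbf{T}}
\def\bS{\mathbf{S}} \def\bU{\mathbf{U}}
\def\x{\mathbf{x}} \def\y{\mathbf{y}} \def\e{\mathsf{e}}
\def\cL{\mathscr{L}} \def\cW{\mathscr{W}}
\def\Tran{\mathrm{Tran}} \def\Sym{\mathrm{Sym}}

\begin{document}
\title{Monodromy of the quantum differential equation for
$\mathrm{Hilb}^n(\C^2)$ by rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smirnov showed that the monodromy of the quantum differential equation of
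$\mathrm{Hilb}^n(\C^2)$ around $z=e^{2\pi i w}$ is given by an explicit
element $\B_w$ of the quantum toroidal $\mathfrak{gl}_1$. We give a direct
proof for all $n$ and $w$, which uses no $q$-difference equations and no
elliptic cohomology. The commutation relation between the monodromy and the
slope $w$ Heisenberg algebra is evident at $t_1=1$ and at $t_2=1$, and a
degree bound shows that it then holds identically. We also recover the
description of the transport from $0$ to $\infty$ by K-theoretic stable
envelopes. The case $n=2$ is worked out in the Appendix.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The monodromy problem for $\mathrm{Hilb}^n(\C^2)$}
The equivariant quantum cohomology of the Hilbert scheme of $n$ points in the
plane defines a linear differential equation, studied by A.~Okounkov and
R.~Pandharipande in \cite{OP}. It depends on two parameters
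$\epsilon_1,\epsilon_2$. Its singular points are $0$, $\infty$ and the roots
of unity $e^{2\pi i w}$, where $w=a/b$ in lowest terms and $2\le b\le n$. Put
$t_j=e^{2\pi i\epsilon_j}$ and $\hbar=t_1t_2$.

The monodromy representation was determined by A.~Smirnov
\cite[Theorem 17]{S}. The substance of his theorem concerns the roots of
unity. The quantum toroidal $\mathfrak{gl}_1$ contains a Heisenberg
subalgebra of slope $w$ with generators $\alpha^w_k$, and the monodromy $\M_w$
around $e^{2\pi i w}$ is
\begin{equation}\label{Bdef}
\B_w=\;:\!\exp\Big(\sum_{k\ge1}\frac{\hbar^{kb}-1}{[\alpha^w_k,\alpha^w_{-k}]}\,
\alpha^w_{-k}\alpha^w_k\Big)\!:
\end{equation}
The purpose of this paper is to give a simpler proof of this result, see
Theorem \ref{main}.

\subsection{The proof through difference equations}
The argument of \cite{S} starts from the K-theoretic quantum difference
equation computed in \cite{OS}. Its connection matrix is written once as an
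infinite product of wall-crossing operators and once through elliptic stable
envelopes \cite{AO,O2}. The differential equation appears in the limit
$q\to1$, and a modular transformation relates this limit to $q\to0$.
T.~Zhu \cite{Z} treats quiver varieties of affine type $A$ by the same
degeneration, and the recent paper \cite{DGS} takes the theorem from
\cite{S}. We know of no earlier proof which avoids the difference equation.

\subsection{A proof by rigidity}
We work with the differential equation alone. The theorem reduces easily to
the vanishing of
$$
X=\M_w\,\alpha^w_{-k}-\hbar^{kb}\,\alpha^w_{-k}\,\M_w .
$$
After a rescaling of $\alpha^w_{-k}$, this operator has two properties.
\begin{itemize}
\item In a basis of power sums, each matrix element of $X$ is a Laurent
polynomial in $t_1$ which vanishes at $t_1=1$ or at $t_2=1$.
\item In the basis of Macdonald polynomials, with $\hbar$ fixed, each matrix
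element is bounded by one and the same power of $t_1$ as $t_1\to0$ and as
$t_1\to\infty$.
\end{itemize}
At $\hbar=1$ Macdonald polynomials become Schur functions. The matrix elements
of the leading term of $X$ at $\hbar=1$ are therefore monomials in $t_1$
which vanish at $t_1=1$. Hence $X=0$.

This is Lemma \ref{rigid}. Its hypotheses are checked for $\M_w$ in Section
\ref{monsec} and for $\alpha^w_{-k}$ in Section \ref{creasec}. Section
\ref{transec}, which is not needed for the main theorem, recovers both
descriptions of the transport in \cite[Theorem 15]{S}. We do not discuss the
results of \cite{S} on the difference equation itself or on $R$-matrices of
the mirror variety.

\subsection{Connections with earlier work}
Besides Macdonald's book and the Fock representation, which is needed to
define $\B_w$, the proof has two inputs. The first is the connection formula
and the polynomiality theorem of \cite{OP}, which are also the starting point
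of \cite{S}. They were proved using the enumerative geometry of local curves,
and they do not compute the operators $\M_w$. The second is A.~Negu\c{t}'s
formula for the toroidal generators \cite{N1}, which is purely algebraic.

Several ideas are borrowed. Two-sided degree bounds are the standard tool in
the theory of K-theoretic stable envelopes \cite{O1}. The specialization
$\epsilon_2=0$ and the limit $\epsilon_1\to\infty$ at fixed
$\epsilon_1+\epsilon_2$ both occur in \cite{OP}, the latter along the real
axis. Proposition \ref{Aslope} is a weak form of the rational Pieri rule
\cite{N2}, and its proof uses the relation between Pieri coefficients and
shuffle products found in \cite{FT,SV}. The bracket in Section \ref{intsec} is
used to construct these operators in \cite{BGLX}.

\section{The differential equation}
In this section we fix notation and state the results of \cite{Mac,OP} that
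we use.

\subsection{Fock space and Macdonald polynomials}
Let $\kappa=\epsilon_1+\epsilon_2$ and $\hbar^{1/2}=e^{\pi i\kappa}$. We regard
$t_1$ and $\hbar^{1/2}$ as independent variables, so that $t_2=\hbar/t_1$. Let
$$
\K=\C(t_1,\hbar^{1/2}),\qquad \Fock=\K[p_1,p_2,\dots]=\bigoplus_n\Fock_n,
\qquad \deg p_k=k .
$$
For a partition $\lambda$ we write $\ell(\lambda)$ for its length, $\lambda'$
for its transpose, and $a_\Box,l_\Box,h_\Box$ for the arm, leg and hook
lengths of a box. With sums over the boxes $(i,j)\in\lambda$, put
$$
n(\lambda)=\sum(i-1),\qquad c_\lambda=\sum(j-i),\qquad
\epsilon_\lambda=c_\lambda\epsilon_1+n(\lambda)\kappa .
$$

Put $f_k=p_k/(1-t_2^{-k})$ and $f_\mu=\prod f_{\mu_i}$. Let $P_\lambda$ be the
Macdonald polynomial $P_\lambda(t_1,t_2^{-1})$ in which the $k$-th power sum
is replaced by $f_k$. The Macdonald polynomials in Haiman's normalization are
$$
H_\lambda=t_2^{n(\lambda)}\prod_{\Box\in\lambda}
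\big(1-t_1^{a_\Box}t_2^{-l_\Box-1}\big)\,P_\lambda .
$$
Let $\mathsf H$ be the matrix with columns $H_\lambda$, and let
$\cL P_\lambda=e^{2\pi i\epsilon_\lambda}P_\lambda$. We need two facts from
\cite[VI.4, VI.6, VI.7]{Mac}.

\begin{itemize}
\item[(P1)] The $P_\lambda$ are unitriangular with respect to the monomial
symmetric functions. The denominators of the coefficients are products of
factors $1-t_1^i\hbar^{j}$ with $i>0$. At $\hbar=1$ the $P_\lambda$ are the
Schur functions in the $f_k$.
\item[(P2)] Let $x_i=t_1^{\mu_i}t_2^{i-1}$, and let $\mu+e_j$ be $\mu$ with a
box added in row $j$. Then
$$
f_1P_\mu=\sum_j\prod_{i<j}\phi(x_i/x_j)\;P_{\mu+e_j},\qquad
\phi(y)=\frac{1-y/\hbar}{1-y}\cdot\frac{1-\hbar y/t_1}{1-y/t_1}.
$$
The coefficient is zero when $\mu+e_j$ is not a partition.
\end{itemize}

The Fock space carries the Hermitian form
\begin{equation}\label{form}
\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}\,|\mathrm{Aut}\,\mu|\prod_i
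\mu_i\,\hbar^{-\mu_i/2}(1-t_1^{\mu_i})(1-t_2^{\mu_i}),
\end{equation}
where conjugation on $\K$ inverts $t_1$ and $\hbar^{1/2}$.

\subsection{Fundamental solution near $z=0$}
Let $\alpha_{-k}=p_k$ and $\alpha_k=k\,\partial/\partial p_k$ for $k>0$. The
quantum differential equation is $z\,d\psi/dz=\mathbf m(z)\psi$, where
\begin{equation}\label{qde}
\begin{aligned}
\mathbf m(z)={}&\frac\kappa2\sum_{k>0}\Big(k\,\frac{z^k+1}{z^k-1}
-\frac{z+1}{z-1}\Big)\alpha_{-k}\alpha_k\\
&+\frac12\sum_{k,l>0}\big(\epsilon_1\epsilon_2\,\alpha_{-k}\alpha_{-l}\alpha_{k+l}
-\alpha_{-k-l}\alpha_k\alpha_l\big).
\end{aligned}
\end{equation}
Our $z$ is $-q$ in \cite{OP}. The point $z=1$ is regular. At a root of unity
of order $b\ge2$ the residue of $\mathbf m(z)\,dz/z$ is $\kappa\,\Omega_b$,
where $\Omega_b$ multiplies $p_\mu$ by the sum of the parts of $\mu$ divisible
by $b$.

The operator $\mathbf m(0)$ has eigenvalues $-\epsilon_\lambda$. Its
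eigenvectors are $\epsilon_2^{|\lambda|}J_\lambda|_{p_k\to\epsilon_1p_k}$,
where $J_\lambda$ is the integral Jack polynomial with parameter
$-\epsilon_1/\epsilon_2$ \cite{OP}. Let $\mathsf J$ be the matrix of these
eigenvectors in degree $n$, and let $\e=\mathrm{diag}(\epsilon_\lambda)$.
There is a fundamental solution
$$
\psi(z)=\mathsf J\,Y(z)\,z^{-\e},\qquad Y(0)=1,
$$
with $Y$ holomorphic for $|z|<1$. We write $z=e^{2\pi i s}$ and regard $\psi$
as a function on the upper half of the $s$-plane, with $z=1$ meaning $s=0$.

Put $\xi_\Box=h_\Box\epsilon_1-(l_\Box+1)\kappa$. The tangent weights at the
fixed point $\lambda$ are $\kappa+\xi_\Box$ and $-\xi_\Box$. We normalize the
solution by
$$
\psi^0_\DT(z)=\psi(z)\,\mathrm{diag}\bigg(
\frac{(2\pi i)^n\,e^{\pi i\epsilon_\lambda}}
{\prod_{\Box\in\lambda}\Gamma(1+\kappa+\xi_\Box)\,\Gamma(1-\xi_\Box)}\bigg).
$$

\subsection{Monodromy based at $z=1$}
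Define the diagonal operator
$$
\Gamma_\GW\,p_\mu=\prod_j\frac{2\pi i\,\mu_j^{\,\kappa\mu_j-1}}
{\Gamma(\mu_j\epsilon_1)\,\Gamma(\mu_j\epsilon_2)}\;p_\mu .
$$
For a loop $\gamma$ based at $z=1$, with parallel transport
$\mathrm{Hol}(\gamma)$, put
$\M(\gamma)=\Gamma_\GW^{-1}\,\mathrm{Hol}(\gamma)\,\Gamma_\GW$.

\begin{Theorem}[{\cite[Theorems 3 and 4]{OP}}]\label{OPthm}
\begin{itemize}
\item[(a)] The matrix elements of $\M(\gamma)$ in the basis $p_\mu$ are
Laurent polynomials in $t_1,t_2$, and $\M(\gamma)$ is unitary for the form
(\ref{form}).
\item[(b)] $\psi^0_\DT(1)=\Gamma_\GW\,\mathsf H$.
\end{itemize}
\end{Theorem}

By the reflection formula for $\Gamma$, part (b) says that column $\lambda$ of
$\Gamma_\GW^{-1}\psi(1)$ is $g_\lambda P_\lambda$, where
\begin{equation}\label{g}
g_\lambda=(-1)^ne^{-\pi i n\epsilon_2}\prod_{\Box\in\lambda}
\frac{\Gamma(1+\kappa+\xi_\Box)}{\Gamma(\xi_\Box)} .
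\end{equation}

From now on $w=a/b$ is in lowest terms and $b\ge2$. Let $\gamma_w$ be the loop
which leaves $s=0$ through the upper half-plane, circles $s=w$
counterclockwise and returns the same way. We put $\M_w=\M(\gamma_w)$ and let
it act on all $\Fock_n$ at once.

\section{The toroidal algebra}
In this section we recall the Heisenberg subalgebras and the formula for their
generators.

\subsection{Fock representation}
We use the presentation of the quantum toroidal $\mathfrak{gl}_1$ as the
elliptic Hall algebra \cite{BS,SV}. It has generators $u_\x$, indexed by
$\x\in\Z^2\setminus\{0\}$, and its relations are symmetric in the three
parameters $t_1,t_2,\hbar^{-1}$. For primitive $\x$ and $k\ge1$ put
$$
v_{k\x}=(1-t_1^k)(1-t_2^k)\,u_{k\x},\qquad
1+\sum_{k\ge1}\theta_{k\x}\tau^k=
\exp\sum_{k\ge1}\frac{\hbar^{-k}-1}{k}\,v_{k\x}\tau^k .
$$
The algebra acts on $\Fock$, with $u_{m,d}$ raising the degree by $m$
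\cite{FT,SV}. We write $\doteq$ for equality up to a factor in
$\Q^\times\hbar^{\Z/2}$. Such factors will play no role. Let
$\partial_k=(1-t_1^k)(1-t_2^k)\,\partial/\partial p_k$. The action satisfies
\begin{equation}\label{action}
v_{k,0}\doteq p_k,\qquad v_{-k,0}\doteq\partial_k,\qquad
v_{0,\pm1}\doteq D_\pm,\qquad v_{1,d}=\cL^d\,v_{1,0}\,\cL^{-d}.
\end{equation}
Here the Macdonald operators $D_+$ and $D_-$ are, by \cite{GHT}, the constant
terms in $\tau$ of
$$
e^{-\sum p_k\tau^k/k}\,e^{\sum\partial_k\tau^{-k}}\qquad\text{and}\qquad
e^{\sum p_k\tau^k/k}\,e^{-\sum\partial_k(\hbar\tau)^{-k}} .
$$
For every basis $\x,\y$ of $\Z^2$ and $k\ge1$, the defining relations include
\begin{align}
[v_{k\x},v_\y]&\doteq(1-t_1^k)(1-t_2^k)\,v_{k\x+\y},\label{R1}\\
[v_{k\x-\y},v_\y]&\doteq(1-t_1)(1-t_2)\,\frac{\theta_{k\x}}{\hbar^{-1}-1}.
\label{R2}
\end{align}

\subsection{The operators $\B_w$}
Put $\alpha^w_k=u_{-kb,-ka}$. These elements form a Heisenberg algebra: the
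commutator $[\alpha^w_k,\alpha^w_l]$ is a nonzero scalar if $k+l=0$ and is
zero otherwise. Consequently
\begin{equation}\label{heis}
\Fock=\K[\alpha^w_{-1},\alpha^w_{-2},\dots]\otimes\mathsf V,\qquad
\mathsf V=\bigcap_{k>0}\ker\alpha^w_k .
\end{equation}
By Taylor's formula, $:\!\exp((c-1)\,x\,d/dx)\!:$ is the substitution
$x\mapsto cx$. So the operator (\ref{Bdef}) is characterized by
\begin{equation}\label{Bchar}
\B_w\,\alpha^w_{-k}=\hbar^{kb}\,\alpha^w_{-k}\,\B_w\quad(k>0),\qquad
\B_w|_{\mathsf V}=1 .
\end{equation}

\subsection{Shuffle formula}
Let $k\ge1$ and $m=kb$. The element $\alpha^w_{-k}$ lies in the subalgebra
generated by the $u_{1,d}$. Choose an expression
$$
\alpha^w_{-k}=\sum\beta_{d_1,\dots,d_m}u_{1,d_1}\cdots u_{1,d_m},
\qquad\text{and put}\qquad
K_0=\sum\beta_{d_1,\dots,d_m}z_1^{d_1}\cdots z_m^{d_m}.
$$
With $\rho_i=z_{i+1}/(t_2z_i)$, let
$$
K=\frac{\prod_{i=1}^mz_i^{\lfloor iw\rfloor-\lfloor(i-1)w\rfloor}}
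{\prod_{i=1}^{m-1}(1-\rho_i)}\,\sum_{j=1}^k\;\prod_{l=j}^{k-1}\rho_{lb},
\qquad
\zeta(y)=\frac{(1-t_1y)(1-t_2y)(1-y/\hbar)}{y\,(1-y)} .
$$

\begin{Theorem}[{\cite[Theorem 1.1]{N1}}]\label{shuffle}
If $\Sym$ denotes the sum over all permutations of $z_1,\dots,z_m$, then
$$
\Sym\Big[K_0\prod_{i<j}\zeta\Big(\frac{z_i}{z_j}\Big)\Big]=
\pm\frac{(1-t_1)^m(1-\hbar^{-1})^m}{(1-t_1^k)(1-\hbar^{-k})}\,
\Sym\Big[K\prod_{i<j}\zeta\Big(\frac{z_i}{z_j}\Big)\Big].
$$
\end{Theorem}

We have used the symmetry of the relations to take $(q_1,q_2)=(t_1,\hbar^{-1})$
in \cite{N1}. The function $\omega(y)$ used there differs from $\zeta(y)$ by a
factor invariant under $y\to1/y$, which cancels from the identity.

\section{Rigidity}
In this section we prove the vanishing criterion on which the paper rests.

\subsection{Operators of slope $w$}
Let $F$ be a rational function of $t_1$ whose coefficients depend on $\hbar$
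and possibly on other parameters. For $d\in\R$ we write $F\preceq t_1^d$ if,
for generic values of the parameters, $t_1^{-d}F$ is bounded both as $t_1\to0$
and as $t_1\to\infty$.

Write $F$ as a ratio of Laurent polynomials in $t_1$. The condition only
compares their extreme degrees, so we have:
\begin{itemize}
\item[($*$)] The bound $F\preceq t_1^d$ survives every specialization of the
parameters at which all coefficients are regular and the two extreme
coefficients of the denominator are nonzero.
\end{itemize}

\begin{Definition}
An operator $X$, with $XP_\mu=\sum X_{\lambda\mu}P_\lambda$, has {\it slope $w$
and offset $d$} if $X_{\lambda\mu}\preceq t_1^{\,w(c_\lambda-c_\mu)+d}$ for all
$\lambda,\mu$.
\end{Definition}

Operators of given slope and offset form a vector space over
$\C(\hbar^{1/2})$. A product of operators of slope $w$ has slope $w$, and the
offsets add.

\subsection{Vanishing criterion}
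Let $\mathsf O$ be the ring of rational functions of $\hbar^{1/2}$ regular at
$\hbar^{1/2}=1$, and let $R=\mathsf O[t_1^{\pm1}]$. This is a unique
factorization domain. The elements $\hbar-1$, $1-t_1$ and $t_2-\eta$, for
$\eta\in\C^\times$, are pairwise non-associate primes of $R$.

\begin{Lemma}\label{rigid}
Let $X:\Fock_n\to\Fock_{n+m}$ have slope $w$. Suppose that each matrix element
of $X$ in the basis $f_\mu$ lies in $(1-t_1)R$ or in $(1-t_2)R$. Then $X=0$.
\end{Lemma}

\begin{proof}
Suppose $X\ne0$. Divide $X$ by the largest power of $\hbar-1$ which divides
all its matrix elements in the basis $f_\mu$. Both hypotheses are preserved.
Setting $\hbar^{1/2}=1$ now gives a nonzero operator $\bar X$ over
$\C[t_1^{\pm1}]$. Since $t_2$ has become $t_1^{-1}$, the operator $\bar X$
vanishes at $t_1=1$.

By (P1), the $X_{\lambda\mu}$ specialize to the matrix elements of $\bar X$ in
the Schur basis, and by ($*$) their bounds persist. A Laurent polynomial which
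is $\preceq t_1^d$ for some $d$ has at most one term. If it also vanishes at
$t_1=1$, it is zero. Thus $\bar X=0$, a contradiction.
\end{proof}

Below, {\it length} refers to the grading in which $f_\mu$ has degree
$\ell(\mu)$, and congruences between operators refer to their matrices in the
basis $f_\mu$.

\section{Properties of the monodromy}\label{monsec}

\subsection{Specializations $t_1=1$ and $t_2=1$}

\begin{Proposition}\label{Mint}
The matrix elements of $\M_w$ in the basis $f_\mu$ are Laurent polynomials in
$t_1,t_2$. Modulo $1-t_1$, the operator $\M_w$ does not decrease length.
Modulo $1-t_2$, it is the sum of $\hbar^{\Omega_b}$ and an operator which
strictly decreases length.
\end{Proposition}

\begin{proof}
Write $[\mu]_t=\prod(1-t^{\mu_i})$, and let $G$ be the coefficient of $p_\mu$
in $\M_wp_\nu$. By Theorem \ref{OPthm}(a), applied to $\gamma_w^{\pm1}$, both
$G$ and
$$
G'=G\,\frac{[\mu]_{t_1}[\mu]_{t_2}}{[\nu]_{t_1}[\nu]_{t_2}}
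$$
are Laurent polynomials. Indeed, by unitarity $G'$ is a constant times the
conjugate of a matrix element of $\M_w^{-1}$. The coefficient of $f_\mu$ in
$\M_wf_\nu$ is, up to sign,
$$
G\,\frac{[\mu]_{t_2}}{[\nu]_{t_2}}=G'\,\frac{[\nu]_{t_1}}{[\mu]_{t_1}} .
$$
The two denominators are coprime, so this is a Laurent polynomial. The right
side vanishes at $t_1=1$ when $\ell(\mu)<\ell(\nu)$.

Now let $\epsilon_2\to0$ with $\epsilon_1\notin\Q$ fixed. Our matrix is that of
$\mathrm{Hol}(\gamma_w)$ in the basis $\Gamma_\GW f_\mu$, and $\Gamma_\GW f_\mu$
tends to a finite nonzero multiple of $p_\mu$. At $\epsilon_2=0$ all
off-diagonal terms of (\ref{qde}) decrease length. Hence so do those of the
monodromy, and its diagonal part is
$e^{2\pi i\kappa\Omega_b}=\hbar^{\Omega_b}$.
\end{proof}

\subsection{Limits $t_1\to0$ and $t_1\to\infty$}\label{limsec}

\begin{Proposition}\label{Mslope}
The operator $\M_w$ has slope $w$ and offset $0$.
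\end{Proposition}

\begin{proof}
Fix $n$ and $\kappa\in i\R$, and let $\epsilon_1\to\pm i\infty$ along the
imaginary axis. Then $\hbar$ is fixed, $t_1$ tends to $0$ or $\infty$, and all
$\epsilon_\lambda$ are imaginary. By (\ref{g}) and Stirling's formula,
\begin{equation}\label{gratio}
g_\lambda/g_\mu\longrightarrow
\Big(\prod_{\Box\in\lambda}h_\Box\Big/\prod_{\Box\in\mu}h_\Box\Big)^{1+\kappa}.
\end{equation}
Let $V(z)$ be the matrix in the basis $\mathsf J$ of
$$
\mathbf m(z)-\mathbf m(0)=\kappa\sum_{k>0}
\Big(\frac{kz^k}{z^k-1}-\frac z{z-1}\Big)\alpha_{-k}\alpha_k .
$$
This operator commutes with rescaling the $p_k$, so $V(z)$ is also its matrix
in the basis $J_\lambda$. The Jack parameter tends to $1$, so this basis
converges to the Schur functions multiplied by $\prod h_\Box$. In particular,
the bounds on $V$ below are uniform in $\epsilon_1$.

On the ray $z=e^{2\pi i w}r$ write
$\psi=\mathsf J\,r^{-\e}\,U(r)\,e^{-2\pi i w\e}$. Then
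\begin{equation}\label{inter}
\frac{dU}{dr}=r^{\e}\,\frac{V(e^{2\pi i w}r)}{r}\,r^{-\e}\;U,\qquad U(0^+)=1 .
\end{equation}
Continue $U$ along the segment from $0$ to $1-1/|\epsilon_1|$, and then around
the circle $|r-1|=1/|\epsilon_1|$. The matrices $r^{\pm\e}$ are unitary on the
segment and uniformly bounded on the circle. So the coefficient of
(\ref{inter}) is $O(1/|1-r|)$ on the whole path, and the integral of its norm
is $O(\log|\epsilon_1|)$. Going around the circle replaces $U$ by $UN$, and
Gronwall's inequality for $U^{\pm1}$ gives $\|N\|\le|\epsilon_1|^C$ for some
constant $C$.

The monodromy matrix of $\psi$ is $e^{2\pi i w\e}Ne^{-2\pi i w\e}$, and it is
the matrix of $\M_w$ in the basis $g_\lambda P_\lambda$. Therefore
$$
(\M_w)_{\lambda\mu}=\frac{g_\lambda}{g_\mu}\,
e^{2\pi i w(\epsilon_\lambda-\epsilon_\mu)}N_{\lambda\mu}
=O\big(t_1^{\,w(c_\lambda-c_\mu)}\,|\log t_1|^C\big).
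$$
The left side is rational in $t_1$, so the logarithm can be dropped.
\end{proof}

\section{Properties of the creation operators}\label{creasec}
In this section we prove the same two kinds of statements for
$$
A_k=(1-t_1^k)\,\alpha^w_{-k}=\frac{v_{kb,ka}}{1-t_2^k},\qquad k\ge1 .
$$
As before, $m=kb$.

\subsection{Specializations $t_1=1$ and $t_2=1$}\label{intsec}
Put $\{A,B\}=[A,B]/\big((1-t_1)(1-t_2)\big)$.

\begin{Lemma}\label{gen}
Let an $R$-algebra of operators be closed under $\{\,,\}$ and contain
$v_{\pm\y_1},v_{\pm\y_2}$ for some basis $\y_1,\y_2$ of $\Z^2$. Then it
contains all $v_\x$.
\end{Lemma}

\begin{proof}
For primitive $\x$ use (\ref{R1}) with $k=1$ and the Euclidean algorithm. By
(\ref{R2}) the algebra then contains $\theta_{k\x}/(\hbar^{-1}-1)$. This is a
unit of $\mathsf O$ times $v_{k\x}$, plus a polynomial over $\mathsf O$ in the
$v_{j\x}$ with $j<k$. Induction on $k$ finishes the proof.
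\end{proof}

\begin{Proposition}\label{Aint}
The matrix elements of $A_k$ in the basis $f_\mu$ lie in $R$. Modulo $1-t_1$,
the operator $A_k$ strictly increases length. Modulo $1-t_2$, it is the sum of
a scalar multiple of $f_m$ and an operator which does not increase length.
\end{Proposition}

\begin{proof}
Let $\cW$ be the span of the possibly infinite sums
$\sum c_{\mu\nu}\,p_\mu\partial_\nu$ with $c_{\mu\nu}\in R$ and $|\mu|-|\nu|$
fixed. Since $[\partial_j,p_j]=(1-t_1^j)(1-t_2^j)$, it is an $R$-algebra closed
under $\{\,,\}$. By (\ref{action}) and Lemma \ref{gen} it contains all $v_\x$.
In particular, for $\x=(b,a)$,
$$
v_{k\x}=\sum_{|\mu|-|\nu|=m}c_{\mu\nu}\,p_\mu\partial_\nu ,\qquad
p_j=(1-t_2^{-j})f_j,\qquad
\partial_j=-t_2^j(1-t_1^j)\frac{\partial}{\partial f_j}.
$$
The term $(\mu,\nu)$ changes length by $\ell(\mu)-\ell(\nu)$, and its matrix is
divisible by $(1-t_2)^{\ell(\mu)}(1-t_1)^{\ell(\nu)}$. Always $\ell(\mu)\ge1$.
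So every term which does not increase length is divisible by $1-t_1$, and
every term which increases length, other than the multiple of $p_m$, is
divisible by $(1-t_2)^2$. All the assertions follow once we know that
$v_{k\x}$ is divisible by $t_2-\eta$ whenever $\eta^k=1$ and $\eta\ne1$.

Reduce modulo $t_2-\eta$. The quotient of $R$ is a domain in which $1-t_2$ and
all $1-t_1^j$ are nonzero. Hence the elements of $\cW$ which commute with
$v_{k\x}$ after reduction form an $R$-algebra closed under $\{\,,\}$. Complete
$\x$ to a basis $\x,\y$. By (\ref{R1}) this algebra contains $v_{\pm\y}$ and
$v_{\pm(\x+\y)}$, so by Lemma \ref{gen} it contains all $\partial_j$. Thus the
reduction of $v_{k\x}$ commutes with all $\partial/\partial f_j$.

An operator of positive degree with this property is zero. Indeed, if it kills
all polynomials of degree less than $n$, its value on a homogeneous polynomial
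of degree $n$ has positive degree and zero partial derivatives.
\end{proof}

\subsection{Limits $t_1\to0$ and $t_1\to\infty$}

\begin{Proposition}\label{Aslope}
The operator $A_k$ has slope $w$.
\end{Proposition}

\begin{proof}
Let $E_d=\cL^df_1\cL^{-d}$. It acts by (P2) with the $j$-th term multiplied by
$x_j^d$. By (\ref{action}), $u_{1,d}\doteq t_2^{-1}(1-t_1)^{-1}E_d$, with a
factor independent of $d$.

Fix $\mu\subset\lambda$ with $|\lambda|-|\mu|=m$; all other matrix elements
vanish. For the moment treat the $x_i$ as independent variables. Consider the
set
$$
Z=\{t_1^px_i:\ 0\le p<\lambda_i-\mu_i\},
$$
and say that $t_1^px_i$ lies in row $i$. For an ordering $(z_1,\dots,z_m)$ of
$Z$, let $r_j$ be the row of $z_j$. Call the ordering {\it admissible} if the
exponents $p$ decrease within each row. Such an ordering describes adding boxes
to the rows $r_m,\dots,r_1$ in turn, where adding a box to row $i$ replaces
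$x_i$ by $t_1x_i$. Let $W(z)$ be the product of the $m$ coefficients from (P2)
met along the way, and put
$$
\Sigma(F)=\sum_{z\text{ admissible}}F(z)\,W(z).
$$
At $x_i=t_1^{\mu_i}t_2^{i-1}$, the sum $\Sigma(z_1^{d_1}\cdots z_m^{d_m})$
equals $(E_{d_1}\cdots E_{d_m})_{\lambda\mu}$. Here all factors of $W$ are
finite, and $W=0$ for an ordering which leaves the set of partitions.

We have $\phi(t_1y)/\phi(y)=\zeta(1/y)/\zeta(y)$. Telescoping along each row
gives
$$
W(z)=\prod_j\prod_{i<r_j}\phi(x_i/z_j)
\prod_{i<j,\ r_i>r_j}\frac{\zeta(z_i/z_j)}{\zeta(z_j/z_i)}
=C_Z\prod_{i<j}\zeta(z_i/z_j),
$$
where $C_Z$ does not depend on the admissible ordering. For any other ordering
the last product contains the factor $\zeta(1/t_1)=0$. So $\Sigma(F)$ is $C_Z$
times the value of $\Sym[F\prod_{i<j}\zeta(z_i/z_j)]$ at $Z$, and Theorem
\ref{shuffle} lets us replace $K_0$ by $K$. The factors $1-t_1$ and $1-t_1^k$
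cancel, and we find that $(A_k)_{\lambda\mu}$ is the specialization of
\begin{equation}\label{AK}
c(\hbar)\,t_2^{-m}\,\Sigma(K),\qquad c(\hbar)\in\C(\hbar^{1/2}).
\end{equation}

Put $x_i=t_1^{\mu_i-i+1}y_i$, with generic $y_i$ independent of $t_1$. Then
$z_1\cdots z_m$ has degree $c_\lambda-c_\mu$ in $t_1$, and each factor $\phi$ of
$W$ is $\preceq1$. Writing $\{\cdot\}$ for the fractional part and
$\delta=\sum_{i<m}\{iw\}$, we have
$$
\prod_{i=1}^mz_i^{\lfloor iw\rfloor-\lfloor(i-1)w\rfloor}
=(z_1\cdots z_m)^w\;t_2^{\delta}\;\prod_{i=1}^{m-1}\rho_i^{\{iw\}} .
$$
Since $\{iw\}=0$ when $b$ divides $i$, the function $K$ is
$(z_1\cdots z_m)^wt_2^\delta$ times a sum of products of factors
$\rho_i^{\,\sigma}/(1-\rho_i)$ with $0\le\sigma\le1$. Such a factor is bounded
as $\rho_i\to0$ and as $\rho_i\to\infty$. Hence (\ref{AK}) is
$\preceq t_1^{\,w(c_\lambda-c_\mu)+m-\delta}$.

It remains to set $y_i=\hbar^{i-1}$. The expression through $K_0$ shows that
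the only denominators of (\ref{AK}) which involve the $y_i$ are
$1-t_1^py_i/y_j$ with $i\ne j$. Their extreme coefficients stay nonzero, so the
bound persists by ($*$).
\end{proof}

\section{Monodromy of the quantum connection}

\subsection{Loops around roots of unity}

\begin{Proposition}\label{MB}
We have $\M_w=\B_w$.
\end{Proposition}

\begin{proof}
We check the two conditions (\ref{Bchar}). Let $m=kb$ and
$$
X=\M_wA_k-\hbar^mA_k\M_w .
$$
By Propositions \ref{Mslope} and \ref{Aslope}, $X$ has slope $w$. By
Propositions \ref{Mint} and \ref{Aint}, its matrix in the basis $f_\mu$ has
entries in $R$, and modulo $1-t_1$ it strictly increases length. Modulo
$1-t_2$, the part of $X$ which increases length is a multiple of
$$
\hbar^{\Omega_b}f_m-\hbar^mf_m\,\hbar^{\Omega_b},
$$
which is zero because $b$ divides $m$. So every entry is divisible by $1-t_1$
or by $1-t_2$, and $X=0$ by Lemma \ref{rigid}. This is the first condition.

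Next we show that $\M_w$ preserves $\mathsf V$. For the form (\ref{form}), the
adjoint of $p_k$ is $k\hbar^{-k/2}\partial_k$, and so the adjoint of $D_+$ is
$D_-$. By (\ref{R1}), the adjoint of $v_\y$ is then proportional to $v_{-\y}$
for all primitive $\y$. By (\ref{R2}), the adjoint of $\theta_{k\x}$ is
proportional to $\theta_{-k\x}$. For $\x=(b,a)$ and either sign, the
$\theta_{\pm k\x}$ with $k>0$ generate the same non-unital algebra as the
$\alpha^w_{\mp k}$. Hence $\mathsf V$ is the orthogonal complement of
$\sum_{k>0}\mathrm{im}\,\alpha^w_{-k}$. The operator $\M_w$ preserves this sum
and is unitary, so it preserves $\mathsf V$.

For $\kappa\notin\Q$ the residue $\kappa\Omega_b$ is nonresonant, so $\M_w$ is
conjugate to $\hbar^{\Omega_b}$. Its eigenvalues are therefore nonnegative
powers of $\hbar$, and the dimension of its fixed space in $\Fock_n$ is the
number of partitions of $n$ with no part divisible by $b$. By (\ref{heis}),
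this number is also $\dim(\mathsf V\cap\Fock_n)$. On the summand
$\alpha^w_{-\nu_1}\alpha^w_{-\nu_2}\cdots\mathsf V$ of (\ref{heis}), $\M_w$ acts
as $\hbar^{b|\nu|}\M_w|_{\mathsf V}$, so it has no nonzero fixed vector there
unless $\nu=\emptyset$. The fixed space thus lies in $\mathsf V$, and by
dimension it equals $\mathsf V$.
\end{proof}

\subsection{Representation of the fundamental group}
Let $(-1)^\ell p_\mu=(-1)^{\ell(\mu)}p_\mu$ and
$\bS_{\lambda\mu}=\delta_{\lambda\mu'}$. From (\ref{qde}) we have
$\mathbf m(1/z)=-(-1)^\ell\,\mathbf m(z)\,(-1)^\ell$. Hence
$$
\psi^\infty_\DT(z)=(-1)^\ell\,\psi^0_\DT(1/z)\,\bS
$$
is a fundamental solution for $|z|>1$. By Theorem \ref{OPthm}(b), along the
positive real axis
$$
\psi^\infty_\DT=\psi^0_\DT\,\T,\qquad
\T=\mathsf H^{-1}(-1)^\ell\,\mathsf H\,\bS .
$$

Move the base point along $(0,1]$ to a point $0_+$ near $0$. The fundamental
group of the complement of the singular points is generated by the following
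loops:
\begin{itemize}
\item the loops $\gamma_w$ with $0<w<1$ and $b\le n$;
\item a small circle $\gamma_0$ around $0$;
\item a large circle $\gamma_\infty$, reached along the positive real axis.
\end{itemize}
Both circles are oriented by increasing $\arg z$.

\begin{Theorem}[{\cite[Theorem 17]{S}}]\label{main}
For every $n$, analytic continuation along the generators multiplies
$\psi^0_\DT$ on the right by the matrices
$$
\gamma_0\mapsto\mathsf E_0,\qquad
\gamma_\infty\mapsto\T\,\mathsf E_\infty\T^{-1},\qquad
\gamma_w\mapsto\B^\bullet_w .
$$
Here $\mathsf E_0=\mathrm{diag}(e^{-2\pi i\epsilon_\lambda})$,
$\mathsf E_\infty=\mathrm{diag}(e^{2\pi i\epsilon_{\lambda'}})$, and
$\B^\bullet_w=\mathsf H^{-1}\B_w\mathsf H$ is the matrix of $\B_w$ in the basis
of Macdonald polynomials $H_\lambda$.
\end{Theorem}

\begin{proof}
The first two formulas are read off from the factor $z^{-\e}$ in $\psi(z)$. By
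Theorem \ref{OPthm}(b), continuation along $\gamma_w$ multiplies $\psi^0_\DT$ by
$\mathsf H^{-1}\M_w\mathsf H$. Now apply Proposition \ref{MB}.
\end{proof}

\begin{Remark}
Our signs and Gamma factors are those of \cite{OP}. In particular, the
exponents at $0$ are $-\epsilon_\lambda$, as in the appendices of \cite{S}; the
main text of \cite{S} prints the opposite sign. Formula (\ref{Bdef}) is written
so as not to depend on the scaling of the $\alpha^w_k$. It gives $\B_0=\hbar^n$
as in \cite{S}, and it agrees with \cite[(1.3)]{DGS} for $\hbar=q^{-2}$.
Replacing $i$ by $-i$ throughout gives equivalent statements, with Macdonald
parameters $t_1^{-1},t_2^{-1}$ and with $s$ labelling the point
$e^{-2\pi i s}$. The transport formulas below take the shape they have in
\cite{S} after this replacement, up to scalar factors.
\end{Remark}

\section{Transport and its Gauss decomposition}\label{transec}
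In this section we describe the transport from $0$ to $\infty$,
$$
\Tran(s)=\psi^0_\DT(e^{2\pi i s})^{-1}\,\psi^\infty_\DT(e^{2\pi i s}),
\qquad s\in\R .
$$
It is locally constant away from the singular points, so we may take $s$
irrational.

We recall the K-theoretic stable basis of slope $s$ in the normalization of
\cite[Section 4]{N2}. It is $S^s_\lambda=\sum_\mu(\bU_s)_{\mu\lambda}P_\mu$,
where
$(\bU_s)_{\mu\lambda}=\mathrm{Stab}^s(\lambda)|_\mu/\mathrm{Stab}^s(\mu)|_\mu$.
We use only the following basic properties \cite{N2,O1,OS}.
\begin{itemize}
\item[(S1)] The matrix $\bU_s$ is unitriangular for the dominance order, and
$(\bU_s)_{\mu\lambda}\preceq t_1^{\,s(c_\mu-c_\lambda)}$.
\item[(S2)] The span of the $S^s_\lambda$ over $\C[t_1^{\pm1},t_2^{\pm1}]$ does
not depend on $s$. At $s=0$ they are the Schur functions in the $f_k$.
\end{itemize}

\begin{Theorem}[{cf.\ \cite[Theorem 15]{S}}]\label{transport}
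Let $w_1,\dots,w_r$ be the fractions with denominators $2\le b\le n$ met on
the way from $0$ to $s$, in this order, and let $\pm$ be the sign of $s$. Then
$$
\Tran(s)=(\B^\bullet_{w_r})^{\pm1}\cdots(\B^\bullet_{w_1})^{\pm1}\,\T .
$$
The operator $\mathcal T_s=\mathsf H\,\Tran(s)\,\bS\,\mathsf H^{-1}$ has, in the
basis $P_\lambda$, the matrix
$$
\bU_s\,\mathbf D_s\,\bS\,\bU_{-s}^{-1},\qquad
\mathbf D_s=(-1)^n\,\mathrm{diag}\Big(\prod_{\Box\in\lambda}
\hbar^{\lfloor sh_\Box\rfloor-\lfloor s\rfloor}\Big).
$$
\end{Theorem}

Since $\bU_s$ and $\bS\,\bU_{-s}^{-1}\bS$ are triangular in opposite senses,
this is a Gauss decomposition of $\Tran(s)$.

\begin{proof}
Going from $0$ to $s$ below the real axis and returning above it is homotopic
to traversing $\gamma_{w_1}^{\pm1},\dots,\gamma_{w_r}^{\pm1}$ in turn. With
Proposition \ref{MB}, this gives the first formula. By Proposition \ref{Mint},
and because $\det\M_w$ is a power of $\hbar$, it also shows that $\mathcal T_s$
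has Laurent polynomial entries in the basis $f_\mu$. By (S2), so does the
matrix $G=\bU_s^{-1}\,\mathcal T_s\,\bU_{-s}$, where $\mathcal T_s$ is written
in the basis $P_\lambda$.

Put $z=e^{2\pi i s}$. In the basis $g_\lambda P_\lambda$ the matrix of
$\mathcal T_s$ is
$$
z^{\e}\;Y(z)^{-1}\;\mathsf J^{-1}(-1)^\ell\mathsf J\;Y(1/z)\;z^{\e}.
$$
Take the limit of Section \ref{limsec}. Then
$\mathsf J^{-1}(-1)^\ell\mathsf J\to(-1)^n\bS$. Also $Y(z)=U(1)$, where $U$
solves (\ref{inter}) with $s$ in place of $w$. The coefficient of this equation
is now uniformly bounded on $(0,1]$. Its entries with $c_\lambda\ne c_\mu$ tend
weakly to $0$ by the Riemann--Lebesgue lemma.

For the other entries we use the Murnaghan--Nakayama rule. A $k$-ribbon added
to a given partition is determined by the sum of its contents. So for
$c_\lambda=c_\mu$ the Schur matrix element of $\alpha_{-k}\alpha_k$ is
$\delta_{\lambda\mu}$ times the number of hooks of length $k$ in $\lambda$.
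The solutions $U$ are uniformly Lipschitz, so we may pass to the limit in the
integral form of (\ref{inter}). This gives
$$
Y(z)\longrightarrow\mathrm{diag}\Big(\prod_{\Box\in\lambda}
\frac{(1-z^{h_\Box})^\kappa}{(1-z)^\kappa}\Big),
$$
with principal branches, and likewise for $Y(1/z)$.

It follows that
$t_1^{-s(c_\lambda+c_\mu)}(\mathcal T_s)_{\lambda\mu}\to
(\mathbf D_s\bS)_{\lambda\mu}$ as $t_1\to0$ and as $t_1\to\infty$. Here we used
(\ref{gratio}) and the identities
$$
\arg(1-e^{2\pi i x})=\pi\big(\{x\}-\tfrac12\big),\qquad
\epsilon_\lambda+\epsilon_{\lambda'}=\kappa\sum_{\Box\in\lambda}(h_\Box-1).
$$
Off the diagonal, the exponent in (S1) is irrational whenever the entry is
nonzero, because $c_\lambda$ is strictly monotone for the dominance order.
Hence $t_1^{-s(c_\mu-c_\lambda)}(\bU_s)_{\mu\lambda}\to\delta_{\mu\lambda}$ at
both ends, and similarly for $-s$. Therefore
$t_1^{-s(c_\lambda+c_\mu)}G_{\lambda\mu}\to(\mathbf D_s\bS)_{\lambda\mu}$ at
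both ends. As $G_{\lambda\mu}$ is a Laurent polynomial and
$c_\lambda+c_{\lambda'}=0$, we conclude that $G=\mathbf D_s\bS$.
\end{proof}

\appendix
\section{The case $n=2$}
Let $s_2=(p_1^2+p_2)/2$ and $s_{11}=(p_1^2-p_2)/2$. Then
$H_{[2]}=s_2+t_1s_{11}$ and $H_{[1,1]}=s_2+t_2s_{11}$, so
$$
\cL s_2=-\hbar\,s_{11},\qquad \cL s_{11}=s_2+(t_1+t_2)s_{11}.
$$
The operator $(-1)^\ell$ exchanges $s_2$ and $s_{11}$. The only singular root
of unity is $-1$, so the relation in the fundamental group determines the
monodromy around it: $\M_{1/2}=\big(\cL\,(-1)^\ell\big)^2$. Explicitly,
$$
\M_{1/2}\,s_{11}=\hbar^2s_{11},\qquad
\M_{1/2}\,s_2=s_2+(t_1+t_2)(1-\hbar)\,s_{11}.
$$
On the other hand, $\alpha^{1/2}_{-1}$ is proportional to $[u_{1,0},u_{1,1}]$.
It therefore sends $1$ to a multiple of
$p_1^2-\cL p_1^2=(1-t_1)(1-t_2)s_{11}$. The orthogonal complement of $s_{11}$ is
spanned by $(1+\hbar)s_2+(t_1+t_2)s_{11}$, and $\M_{1/2}$ fixes this vector.
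Thus $\M_{1/2}=\B_{1/2}$, as Theorem \ref{main} asserts.

\end{document}
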